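\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{A Short Proof of the Locality of $(\Delta+2)$-Edge-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Su and Vu \cite{SV19} proved that a simple graph of maximum degree $\Delta$ can be edge-colored with $\Delta+2$ colors in $\poly(\Delta,\log n)$ randomized distributed rounds, and with $(1+\epsilon)\Delta$ colors in $\poly(1/\epsilon,\log n)$ rounds whenever $\epsilon\ge 2/\Delta$. We give a short, self-contained proof of both statements.

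The algorithm is a single loop. Each uncolored edge wakes up with a small probability and tries Vizing's recoloring step. If its alternating path is long, it cuts the path by giving a random edge the extra color. If anything is in the way, it does nothing. The analysis of this loop uses only union bounds. One further paragraph gives a running time of $O(\Delta^{12+\eta}\log^3 n)$ for every fixed $\eta>0$, compared with $O(\Delta^{13}\log^3 n)$ in \cite{SV19}.
\end{abstract}

\section{Introduction}

\paragraph{Problem description} Let $G=(V,E)$ be a simple graph with $n$ vertices and maximum degree $\Delta\ge1$. A $k$-edge-coloring of $G$ is a partition of $E$ into at most $k$ matchings. By Vizing's theorem \cite{Viz64}, one exists for $k=\Delta+1$.

We work in the \textsf{LOCAL} model. The vertices of $G$ are processors that have distinct identifiers and private random bits, and they know $n$ and $\Delta$. In one round, neighbors may exchange messages of any size. Only rounds are counted, and at the end each vertex must know the colors of its edges. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^{-c}$, where $c$ is any constant fixed in advance. Earlier work can be grouped by the number of colors it reaches.

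\paragraph{Larger palettes} The greedy bound of $2\Delta-1$ colors can be achieved deterministically in $O(\Delta+\log^*n)$ rounds \cite{PR01} and in $\polylog(n)$ rounds \cite{FGK17}. Chang et al.~\cite{CHLPU18} reached $\Delta+\tilde O(\sqrt\Delta)$ colors in $\polylog(n)$ randomized rounds. Ghaffari et al.~\cite{GKMU18} reached $\Delta+\polylog(n)$ colors in $\poly(\Delta,\log n)$ deterministic rounds.

\paragraph{$\Delta+2$ Threshold} Su and Vu \cite{SV19} were the first to come within an additive constant of Vizing's bound in $\poly(\Delta,\log n)$ rounds. They cut each long alternating path at a random \emph{blocking edge}, and they show that the blocking edges can be kept disjoint, so that one extra color covers them all. Dhawan \cite{Dha24} later used such cuts in a simple sequential algorithm with $(1+\epsilon)\Delta$ colors. That algorithm requires $\epsilon\Delta=\Omega(\log n)$ and does not keep the cut edges disjoint.

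\paragraph{$\Delta+1$ Threshold} Building on work of Greb\'ik and Pikhurko \cite{GP20}, Bernshteyn \cite{Ber22} attained Vizing's bound itself in $\poly(\Delta,\log n)$ rounds. Faster algorithms are due to Christiansen \cite{Chr23} and to Bernshteyn and Dhawan \cite{BD25}, whose randomized algorithm takes $O(\Delta^{36}\log^2n)$ rounds. Brandt, Narayanan and Nolin \cite{BNN26} gave a version with small messages. These results imply the bound $\Delta+2$, but through much longer arguments. They concatenate up to logarithmically many truncated Vizing chains, and they must control how such a multi-step chain meets itself and the other chains. For bipartite graphs there is also a matching-based algorithm \cite{BBN26}, whose dependence on $\Delta$ is superpolynomial.

\subsection{Our Results}

We give a simpler proof of the main theorem of Su and Vu.

\begin{theorem}[{\cite[Theorem 1.1]{SV19}}]\label{thm:main}
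In the randomized \textsf{LOCAL} model one can compute, w.h.p.,
\begin{enumerate}
\item[(a)] a $(\Delta+2)$-edge-coloring in $\poly(\Delta,\log n)$ rounds;
\item[(b)] for any $\epsilon\ge2/\Delta$, a $(1+\epsilon)\Delta$-edge-coloring in $\poly(1/\epsilon,\log n)$ rounds.
\end{enumerate}
\end{theorem}

The whole proof, including Vizing's recoloring step, is in Sections \ref{sec:vizing} and \ref{sec:alg}. It calls no other distributed algorithm. Part (a) uses no outside result, and part (b) uses the Chernoff bound once. Table \ref{tbl:compare} lists the parts of the original proof that are no longer needed.

\begin{table}[ht]
\caption{The two proofs of Theorem \ref{thm:main}.}\label{tbl:compare}
\centering\small
\begin{tabular}{|p{0.19\textwidth}|p{0.43\textwidth}|p{0.28\textwidth}|}
\hline
Task & Su and Vu & This paper\\ \hline\hline
Separating the repairs & A 2-hop coloring, five nested loops, and a low-arboricity coloring of a conflict graph & Edges wake up at random\\ \hline
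Showing progress & A charging argument for fans that are destroyed or never grown & A union bound for a single edge (Lemma \ref{lem:progress})\\ \hline
Keeping blocking edges sparse & Two classes of alternating paths, an auxiliary orientation, a coupling with independent variables, and a Chernoff bound & A product bound (Lemma \ref{lem:product})\\ \hline
Deducing (b) & Recursive degree splitting \cite{GHKMSU17} & One random partition\\ \hline
\end{tabular}
\end{table}

Our proof of (a) gives $O(\Delta^{16}\log^3n)$ rounds. Su and Vu obtain $O(\Delta^{15}\log^3n)$, and then $O(\Delta^{13}\log^3n)$ with a second algorithm that merges two kinds of fans. In Section \ref{sec:faster}, which is not needed for Theorem \ref{thm:main}, we get below both bounds by retuning our parameters and sharpening one count.

\begin{theorem}\label{thm:faster}
For every constant $\eta>0$, a $(\Delta+2)$-edge-coloring can be computed w.h.p.\ in $O(\Delta^{12+\eta}\log^3n)$ rounds.
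\end{theorem}

\subsection{A High-Level Description of Our Method}

Vizing's step colors one more edge by exchanging two colors along a path and then shifting colors around a vertex. As in \cite{SV19}, we make this step local by giving one of the first $T$ edges of the path the extra color $\star$ and stopping the exchange there. The difficulty is to ensure that the path has edges that touch no earlier $\star$-edge.

Su and Vu bound the number of paths that ever pass through a vertex by the number $t$ of parallel steps. They therefore need $t$ to be much smaller than $T$, and their schedule is built to achieve this. The naive schedule lets each edge wake up with probability $q\approx1/(\Delta^2T)$, so that paths of length $T$ rarely collide. It takes $t\approx q^{-1}\log n$ steps, which is more than $T$, so at first sight it cannot work.

However, the relevant quantity is $tq=O(\log n)$, which does not depend on $T$. In one step a given edge is proposed for $\star$ with probability $O(\Delta q/T)$. Over the whole run this adds up to $\rho=O(\Delta\log n/T)$, which we can make small by increasing $T$. Moreover, we choose the position of the cut blindly and give up if it is unavailable. The bound for one step then holds after \emph{every} history. It follows that any $k$ given edges all receive $\star$ with probability at most $\rho^k$, and a union bound shows that no path of $G$ ever becomes crowded.

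\paragraph{Borrowed ideas} Blocking edges and the union bound over all paths of length $T$ are due to Su and Vu. Like them, we use the Misra--Gries form of Vizing's step \cite{MG92}. Counting the chains through a vertex is standard \cite{GP20,Ber22}. Bernshteyn and Dhawan \cite{BD25} use such a count to select disjoint chains at random, in the manner of Luby \cite{Lub86}. The closest precursor of our estimate for $\rho$ is in \cite{Dha24}, where such a count bounds the expected number of cut edges at a vertex when the edges are colored one by one in random order. The random partition in (b) goes back to Karloff and Shmoys \cite{KS87}, and the tree counting in Section \ref{sec:faster} is in the style of Beck \cite{Bec91}. Our contribution is to show that random wake-ups and blind cuts suffice for $\Delta+2$ colors, through the product bound $\rho^k$.

\section{Notation and Vizing's Theorem}\label{sec:vizing}

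Until we turn to part (b), $\Delta$ may be any known upper bound on the degrees.

A \emph{coloring} is a map $\phi:E\to\{1,\ldots,\Delta+1,\star,\bot\}$ in which the edges of each value other than $\bot$ form a matching. Edges of value $\bot$ are \emph{uncolored}, and edges of value $\star$ are \emph{blocking}. An edge is \emph{free} if neither of its endpoints lies on a blocking edge. To \emph{block} a free edge is to recolor it with $\star$. Let $M(v)\subseteq\{1,\ldots,\Delta+1\}$ be the set of colors that appear on no edge at $v$. Its size exceeds the number of uncolored edges at $v$.

Let $\alpha\in M(v)$ and $\beta\in\{1,\ldots,\Delta+1\}$. In the spanning subgraph of edges colored $\alpha$ or $\beta$, the component of $v$ is a path that starts at $v$. We call it the \emph{$\alpha\beta$-path from $v$}. It has no edges if $\beta\in M(v)$. To \emph{augment} the path is to exchange $\alpha$ and $\beta$ on it. The result is again a coloring, and the sets $M(\cdot)$ change only at the two ends of the path.

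A \emph{fan} for an uncolored edge $vx_1$, with center $v$, is a sequence $x_1,\ldots,x_k$ of distinct neighbors of $v$ such that
\begin{equation}\label{eq:fan}
\phi(vx_{i+1})\in M(x_i)\qquad\text{for }1\le i<k.
\end{equation}
If some color $\beta$ lies in $M(v)\cap M(x_k)$, we can \emph{shift} the fan: each $vx_i$ with $i<k$ takes the old color of $vx_{i+1}$, and $vx_k$ takes $\beta$. The result is a coloring in which $vx_1$ is colored.

\subsection{Repairing an Edge}

Fix a coloring. The \emph{center} of an uncolored edge $e$ is its endpoint $v$ with the smaller identifier. By a fixed local rule, $v$ chooses
\begin{itemize}
\item a color $\alpha_e\in M(v)$, using different colors for different edges centered at $v$;
\item a fan $x_1,\ldots,x_k$ for $e=vx_1$ that cannot be extended, and a color $\beta_e\in M(x_k)$.
\end{itemize}
Let $P_e$ be the $\alpha_e\beta_e$-path from $v$, and let $|P_e|$ be its number of edges.

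\begin{lemma}[Vizing's step]\label{lem:repair}
Suppose that we block at most one free edge of $P_e$, and then augment the $\alpha_e\beta_e$-path $Q$ from $v$ in the resulting coloring. Afterwards, some prefix of $x_1,\ldots,x_k$ is a fan that can be shifted.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_e$ and $\beta=\beta_e$. If $\beta\in M(v)$, then $P_e$ has no edges and we shift the whole fan. Otherwise, since the fan cannot be extended, the $\beta$-edge at $v$ is $vx_{j+1}$ for some $1\le j<k$, and $\beta\in M(x_j)$ by \eqref{eq:fan}. No other edge at $v$ has color $\alpha$ or $\beta$. Hence, after blocking and augmenting, \eqref{eq:fan} still holds for all $i\ne j$, and now $\beta\in M(v)$.

If $\beta$ is still in $M(x_j)$, shift $x_1,\ldots,x_j$. If not, then $x_j$ is the far end of $Q$, because blocking only enlarges the sets $M(\cdot)$. In this case we now have $\phi(vx_{j+1})=\alpha\in M(x_j)$, so \eqref{eq:fan} holds for $i=j$ as well. Since $x_k$ is not an end of $Q$, we still have $\beta\in M(x_k)$, and we shift the whole fan.
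\end{proof}

We call this procedure, including the final shift, \emph{repairing} $e$. It colors $e$, it uncolors no edge, and it never recolors a blocking edge.

\subsection{Overlaps Between Repairs}

Fix an integer $T\ge\Delta+1$. The \emph{footprint} $X_e$ consists of the center of $e$, the neighbors of the center, and the vertices on the first $\min(T,|P_e|)$ edges of $P_e$.

\begin{lemma}\label{lem:overlap}
In any coloring, each edge of $G$ lies on $P_e$ for at most $2\Delta$ uncolored edges $e$, and each footprint meets $X_e$ for at most $8\Delta^2T$ uncolored edges $e$.
\end{lemma}

\begin{proof}
Fix a pair of colors and a component, with at least one edge, of the subgraph formed by these two colors. At most two edges $e$ have this pair as $\{\alpha_e,\beta_e\}$ and this component as $P_e$. Indeed, the center of $e$ must be an end of the component, $\alpha_e$ must be the color of the pair that is missing there, and the center and $\alpha_e$ determine $e$.

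The color of an edge belongs to at most $\Delta$ pairs, which gives the first claim. Likewise, a vertex $u$ lies on $P_e$ for at most $2\binom{\Delta+1}{2}$ edges $e$ with $|P_e|\ge1$. At most $\Delta(\Delta+1)$ edges are centered at $u$ or at a neighbor of $u$. So $u\in X_e$ for at most $2\Delta(\Delta+1)\le4\Delta^2$ edges $e$. Finally, a footprint has at most $\Delta+1+T\le2T$ vertices.
\end{proof}

\section{Algorithm}\label{sec:alg}

\subsection{The Framework}

We run Algorithm \ref{alg:main} with the parameters
\[
\lambda=\lceil(c+3)\ln n\rceil,\qquad T=1000\Delta^7\lambda,\qquad q=\frac1{16\Delta^2T},\qquad t=\frac{10\lambda}{q}.
\]
The center of an edge acts on its behalf, and all random choices are independent.

\begin{algorithm}[ht]
\caption{Random Repair}\label{alg:main}
\begin{algorithmic}[1]
\State Start with all edges uncolored.
\For{$s=1,\ldots,t$}
  \State Each uncolored edge $e$ wakes up with probability $q$ and picks $r_e\in\{1,\ldots,T\}$ uniformly.
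  \For{each awake $e$ whose footprint meets that of no other awake edge, in parallel}
    \If{$|P_e|<T$}
      \State Repair $e$ without blocking.
    \ElsIf{the $r_e$-th edge of $P_e$ is free}
      \State Repair $e$, blocking that edge.
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Each repair changes only edges that have both endpoints in its footprint, and the repairs of one iteration have disjoint footprints. The edges at any vertex are thus changed by at most one repair per iteration, so $\phi$ remains a coloring. In particular, the blocking edges always form a matching. We only have to show that no edge stays uncolored.

Call a coloring \emph{sparse} if every path in $G$ with $T$ edges, alternating or not, has at least $T/5$ free edges.

\begin{lemma}\label{lem:progress}
An iteration that starts from a sparse coloring colors any given uncolored edge $e$ with probability at least $q/10$.
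\end{lemma}

\begin{proof}
With probability at least $q/5$, the edge $e$ wakes up and, if $|P_e|\ge T$, picks a free edge. Independently of this, by Lemma \ref{lem:overlap}, the probability that another edge whose footprint meets $X_e$ wakes up is at most $8\Delta^2Tq=1/2$.
\end{proof}

\subsection{Spreading the Blocking Edges}

The next lemma makes no assumption about sparseness.

\begin{lemma}\label{lem:product}
Let $\rho=2\Delta tq/T$. For every $S\subseteq E$, the probability that all edges of $S$ are blocking at the end of the algorithm is at most $\rho^{|S|}$.
\end{lemma}

\begin{proof}
Fix an iteration and a set $R\subseteq E$, and condition on everything that happened before this iteration. This determines the paths $P_e$. For all of $R$ to be blocked in this iteration, there must be distinct uncolored edges $e_f$, one for each $f\in R$, such that $f$ lies on $P_{e_f}$ and $e_f$ wakes up and picks the position of $f$. By Lemma \ref{lem:overlap} there are at most $(2\Delta)^{|R|}$ choices for the edges $e_f$, and each choice occurs with probability $(q/T)^{|R|}$. So the conditional probability is at most $(2\Delta q/T)^{|R|}$.

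There are $t^{|S|}$ ways to specify the iteration in which each edge of $S$ is blocked. Multiplying the conditional bounds over the iterations, each way has probability at most $(2\Delta q/T)^{|S|}$.
\end{proof}

\begin{lemma}\label{lem:sparse}
The final coloring is sparse with probability at least $1-n\exp(-\lambda)$.
\end{lemma}

\begin{proof}
Let $k=T/5$, and note that $\rho=20\Delta\lambda/T=1/(50\Delta^6)$. A blocking edge touches at most four edges of a path. So if a path with $5k$ edges has fewer than $k$ free edges, then at least $k$ blocking edges touch it. There are at most $n\Delta^{5k}$ paths with $5k$ edges, and each is touched by at most $6k\Delta$ edges of $G$. By Lemma \ref{lem:product}, the final coloring fails to be sparse with probability at most
\[
n\Delta^{5k}\binom{6k\Delta}{k}\rho^k\le n\left(\Delta^5\cdot17\Delta\cdot\rho\right)^k=n\left(\frac{17}{50}\right)^k\le n\exp(-\lambda).\qedhere
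\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Fix an edge $e$. Let $A_s$ be the event that, after $s$ iterations, the coloring is sparse and $e$ is uncolored. Blocking edges stay blocking and colored edges stay colored, so $A_s\subseteq A_{s-1}$. Lemma \ref{lem:progress} now gives $\Pr(A_t)\le(1-q/10)^t\le\exp(-\lambda)$. Together with Lemma \ref{lem:sparse}, this shows that some edge remains uncolored with probability at most
\begin{equation}\label{eq:fail}
(|E|+n)\exp(-\lambda)\le n^2\exp(-\lambda)\le n^{-c}.
\end{equation}
The effect of an iteration at a vertex depends only on the colors and random choices within distance $O(T)$. Hence the algorithm takes $O(tT)=O(\Delta^2T^2\lambda)=O(\Delta^{16}\log^3n)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The case $\Delta=1$ is trivial, so we may assume $2/\Delta\le\epsilon\le1$. Let $d=12\lambda/\epsilon^2$. If $\Delta\le d$, apply part (a), which uses $\Delta+2\le(1+\epsilon)\Delta$ colors.

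Otherwise let $h=\lfloor\Delta/d\rfloor$ and $\mu=\Delta/h$, so that $d\le\mu\le2d$. Put each edge into one of $h$ subgraphs, uniformly and independently. The Chernoff bound states that a binomial variable with mean at most $\mu$ exceeds $(1+\delta)\mu$ with probability at most $\exp(-\delta^2\mu/3)$, for $0<\delta\le1$. So the degree of a given vertex in a given subgraph exceeds $\Delta'=\lfloor(1+\epsilon/2)\mu\rfloor$ with probability at most $\exp(-\lambda)$. Run Algorithm \ref{alg:main} on all subgraphs at once, with degree bound $\Delta'$ and disjoint palettes. The number of colors is at most
\[
h(\Delta'+2)\le(1+\epsilon/2)\Delta+2\Delta/d\le(1+\epsilon)\Delta.
\]
By \eqref{eq:fail} and $h\le n/2$, the failure probability is at most $h(n+n^2)\exp(-\lambda)\le n^{-c}$. In both cases the degree bound is at most $3d$, so the number of rounds is $O(d^{16}\log^3n)=\poly(1/\epsilon,\log n)$.
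\end{proof}

The random partition keeps the proof elementary at the price of larger exponents in (b). The degree splitting reduction of \cite{SV19} treats the $(\Delta+2)$-algorithm as a black box, so it can be used instead when the exponents matter.

\section{A Faster Algorithm}\label{sec:faster}

The proof of Lemma \ref{lem:sparse} pays a factor of $\Delta$ for every blocking edge, even when both of its endpoints are on the path. Counting trees avoids this loss.

\begin{proof}[Proof of Theorem \ref{thm:faster}]
Let $a=4+\eta/2$, $\gamma=1-4/a$ and $K=\lceil2/\gamma\rceil$. Run Algorithm \ref{alg:main} with
\[
T=\lceil2K\Delta\lambda(32\Delta)^a\rceil,\qquad q=\frac1{16\Delta^2T},\qquad t=\frac{K\lambda}{q}.
\]
Lemma \ref{lem:product} holds with $\rho\le(32\Delta)^{-a}$. Now call a coloring sparse if every path with $T$ edges has at least $\gamma T$ free edges. The proof of Lemma \ref{lem:progress} gives success probability at least $\gamma q/2\ge q/K$. It remains to prove Lemma \ref{lem:sparse} for these parameters.

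Suppose that a path $P$ with $T$ edges ends up with fewer than $\gamma T$ free edges. For $i=1,2$, let $b_i$ be the number of blocking edges with exactly $i$ endpoints on $P$. Then $2b_1+4b_2>4T/a$. These edges form a matching, so their union with $P$ has a spanning tree that contains them all. This tree has $N=T+b_1$ edges, of which $b_1+b_2>b_1/2+T/a\ge N/a$ are blocking.

The graph $G$ contains at most $n(4\Delta)^N$ trees with $N$ edges. Indeed, a depth-first traversal is specified by its root, a sequence of $2N$ symbols ``down'' or ``up'', and a neighbor for each of the $N$ steps down. Each such tree has $2^N$ subsets of edges. By Lemma \ref{lem:product}, the final coloring fails to be sparse with probability at most
\[
\sum_{N\ge T}n(8\Delta)^N\rho^{N/a}\le n\sum_{N\ge T}4^{-N}\le n\exp(-\lambda).
\]
The proof of Theorem \ref{thm:main}(a) now applies with $K$ in place of $10$. The number of rounds is $O(\Delta^2T^2\lambda)=O(\Delta^{2a+4}\log^3n)=O(\Delta^{12+\eta}\log^3n)$.
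\end{proof}

\end{document}
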